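\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gep}{\varepsilon}
\newcommand{\tod}{\to^{(d)}}
\newcommand{\todp}{\to^{L^p}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}

\title{Random walk in cooling random environment:\\
short proofs of recurrence, transience and mixed fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
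Random Walk in Cooling Random Environment (RWCRE) is a random walk on $\Z$ whose
environment is replaced by a fresh copy at prescribed times. Avena, Chino, da Costa and
den Hollander gave conditions under which it keeps the recurrence or transience of the
static model, and found its limit laws in the Sinai regime and in the Gaussian regime.
We give short proofs of their three theorems, including the estimates on the static model
that these require. Both limit theorems follow from dominated convergence in one product
of characteristic functions. The hardest estimate, a bound on the mean of Sinai's walk,
is reduced to three gambler's ruin computations. The bound improves from
$\log^{4/3+\gep}n$ to $\log^{1+\gep}n$, which lowers the exponent in the recurrence
criterion from $\frac34$ to $\frac12$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
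\section{Introduction, main results and discussion}

\subsection{Background and outline}

In Random Walk in Random Environment (RWRE), the transition probabilities are drawn at
random once and for all. In \emph{Random Walk in Cooling Random Environment} (RWCRE),
introduced by Avena and den Hollander~\cite{AdH}, they are redrawn at deterministic
\emph{refreshing times}. Avena, Chino, da Costa and den Hollander~\cite{ACCH} proved three
theorems for general refreshing times: one on recurrence versus transience, and two on
fluctuations. Much of the work in~\cite{ACCH} goes into new estimates for RWRE.

Our aim is a simpler derivation of these three theorems. We use no result
from~\cite{AdH} or~\cite{ACCH}. The only limit theorems for RWRE that we take for granted
are the classical ones in Proposition~\ref{p:classical}.

Sections~\ref{ss:RWRE}--\ref{ss:RWCRE} set up the two models. Section~\ref{ss:main}
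contains the theorems, and Section~\ref{ss:aux} the estimates for RWRE behind them.
Section~\ref{ss:disc} compares the arguments with earlier ones. The theorems are proved in
Sections~\ref{s:rec}--\ref{s:gauss}, and the estimates in
Appendices~\ref{a:mom}--\ref{a:mean}.

\subsection{RWRE: Basic facts}\label{ss:RWRE}

Let $\alpha$ be a non-degenerate probability law on $[\fc,1-\fc]$, where $\fc>0$, and let
the environment $\omega=(\omega(x))_{x\in\Z}$ have law $\mu:=\alpha^{\Z}$. Under the
\emph{quenched} law $P^\omega_x$, the walk $Z=(Z_n)_{n\in\N_0}$ starts at $x$ and steps
from $y$ to $y+1$ with probability $\omega(y)$, and to $y-1$ otherwise. We write $\PP$,
$\EE$, $\var$ and $\|\cdot\|_p$ for the \emph{annealed} law from the origin, in which all
randomness is averaged. Put
\[
\rho_x:=\frac{1-\omega(x)}{\omega(x)},\qquad \rho:=\rho_0,\qquad
K:=\log\frac{1-\fc}{\fc},
\]
so that $|\log\rho_x|\le K$. Averages over $\alpha$ are denoted by $\langle\cdot\rangle$.
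The constant $C\in(0,\infty)$ may change from line to line. It depends only on $\alpha$,
on fixed parameters such as $p$ and $\gep$, and in Section~\ref{ss:fast} on the refreshing
times.

We call $\alpha$ \emph{recurrent} if $\langle\log\rho\rangle=0$, \emph{right-transient} if
$\langle\log\rho\rangle<0$, and \emph{$s$-transient} if in addition
$\langle\rho^s\rangle=1$, with $s>0$. In the mirrored environment
$\widetilde\omega(x):=1-\omega(-x)$ the walk has the law of $-Z$. We call $\alpha$
\emph{symmetric} if $\widetilde\omega$ has law $\mu$.

\begin{proposition}[{\bf Classical limit theorems}]\label{p:classical}
Under $\PP$ the following hold.
\begin{itemize}
\item[\rm(a)] {\rm(Solomon~\cite{Sol})} If $\alpha$ is right-transient, then
$Z_n\to\infty$ a.s.
\item[\rm(b)] {\rm(Sinai~\cite{Sin}, Kesten~\cite{Kes})} If $\alpha$ is recurrent and
$\sigma_0^2:=\langle\log^2\rho\rangle$, then $\sigma_0^2Z_n/\log^2n\tod V$. The
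Sinai-Kesten variable $V$ is symmetric, has variance $\sigma_V^2\in(0,\infty)$, and has
density $\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}e^{-(2k+1)^2\pi^2|x|/8}$.
\item[\rm(c)] {\rm(Kesten, Kozlov and Spitzer~\cite{KKS}; see also
\cite[Theorem 2.2.1]{Zei})} If $\alpha$ is $s$-transient with $s>2$, then
$(Z_n-v_\mu n)/\sqrt n\tod\sigma_s\Phi$ for some $\sigma_s\in(0,\infty)$. Here
$v_\mu:=\frac{1-\langle\rho\rangle}{1+\langle\rho\rangle}$ and $\Phi$ is standard normal.
\end{itemize}
\end{proposition}

The \emph{potential} $U$ is given by $U(0)=0$ and $U(x)-U(x-1)=\log\rho_x$. Let $H_y$ be
the hitting time of $y$, with $H_\infty:=\infty$. We need three standard facts about
birth-and-death chains:
\begin{align}
P^\omega_x(H_a<H_y)&=\frac{\sum_{i=x}^{y-1}e^{U(i)}}{\sum_{i=a}^{y-1}e^{U(i)}},
&&a<x\le y,\label{e:ruin}\\
E^\omega_x\big[\#\{t<H_y\colon Z_t=i\}\big]&\le\fc^{-1}\sum_{j=i}^{y-1}e^{U(j)-U(i)},
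&&x,i<y\le\infty,\label{e:green}\\
P^\omega_x(Z_t=z)&\le\fc^{-1}e^{U(x)-U(z)},&&x,z\in\Z,\ t\in\N_0.\label{e:rev}
\end{align}
The first is the ruin formula. It shows that the walk started at $i$ reaches $y$ without
returning to $i$ with probability $\omega(i)/\sum_{j=i}^{y-1}e^{U(j)-U(i)}$, which gives
the second. The third holds because $\pi(x):=e^{-U(x)}/\omega(x)$ is reversible, so that
$\pi(x)P^\omega_x(Z_t=z)\le\pi(z)$.

We also use the inequalities of Burkholder and Doob~\cite[Chapter 2]{HH} in the following
form. For martingale differences $D_1,\dots,D_n$ and $p\ge2$,
\begin{equation}\label{e:BD}
\Big\|\max_{j\le n}\Big|\sum_{k\le j}D_k\Big|\,\Big\|_p^2\le C\sum_{k\le n}\|D_k\|_p^2 .
\end{equation}

\subsection{RWCRE: Cooling}\label{ss:RWCRE}

A \emph{cooling map} is a strictly increasing $\tau\colon\N_0\to\N_0$ with $\tau(0)=0$.
Set $T_k:=\tau(k)-\tau(k-1)$ and $\ell(n):=\min\{k\colon\tau(k)>n\}$. The RWCRE
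$X=(X_n)_{n\in\N_0}$ starts at $0$ and moves during $[\tau(k-1),\tau(k))$ in the
environment $\omega_k$, where $\omega_1,\omega_2,\dots$ are i.i.d.\ with law $\mu$.

Since $\mu$ is shift invariant, the annealed law of $X$ is realised by taking independent
annealed copies $Z^{(1)},Z^{(2)},\dots$ of $Z$ and setting
\begin{equation}\label{e:dec}
X_n=\sum_{k=0}^{\ell(n)-1}Y_k,\qquad Y_k:=Z^{(k)}_{T_k}\quad(k\ge1),\qquad
Y_0:=Z^{(\ell(n))}_{T_0}.
\end{equation}
Here $T_0:=n-\tau(\ell(n)-1)$ is the length of the unfinished piece, so $T_0$ and $Y_0$
depend on $n$. Conditioning on $\omega$ and $Z_{n-1}$, we see that
\begin{equation}\label{e:varlow}
\var(Z_n)\ge4\fc(1-\fc)\quad\text{for all }n\ge1,\qquad\text{and hence}\qquad
\var(X_n)\to\infty.
\end{equation}

\subsection{Main results for RWCRE}\label{ss:main}

For $n\ge1$, put $\fX_n:=X_n/\sqrt{\var(X_n)}$ and $\xi_n:=\fX_n-\EE[\fX_n]$.

\subsubsection{Recurrence versus transience}

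The pair $(\alpha,\tau)$ is \emph{recurrent} if $X$ a.s.\ visits $0$ infinitely often, and
\emph{right-transient} if $X_n\to\infty$ a.s.

\begin{theorem}[{\bf Stability of recurrence versus transience}]\label{t:rec}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $\alpha$ is right-transient and $T_k\to\infty$, then $(\alpha,\tau)$ is
right-transient.
\item[\rm(b)] If $\alpha$ is recurrent and
\begin{equation}\label{e:crit}
\liminf_{n\to\infty}|\EE[\fX_n]|=0,
\end{equation}
then $(\alpha,\tau)$ is recurrent. Condition~\eqref{e:crit} is met by every $\tau$ when
$\alpha$ is symmetric. For every recurrent $\alpha$ it is met when
\begin{equation}\label{e:fast}
\liminf_{k\to\infty}k^{-\gamma}\log T_k>0\quad\text{for some }\gamma>\tfrac12.
\end{equation}
\end{itemize}
\end{theorem}

\noindent
In~\cite{ACCH} this is proved with $\gamma>\frac34$ in~\eqref{e:fast}.

\subsubsection{Fluctuations in the Sinai regime}

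Define the weights $\lambda_{\tau,n}(k):=(\var(Y_k)/\var(X_n))^{1/2}$ for
$0\le k<\ell(n)$, and $\lambda_{\tau,n}(k):=0$ otherwise. Their squares add up to $1$. Let
$\lambda^{0\downarrow}_{\tau,n}$ be the vector in which entry $0$ is kept in place and the
others are sorted in decreasing order. For $\lambda\in\ell_2(\N_0)$ with
$\|\lambda\|_2\le1$, put
\[
V^{\otimes\lambda}:=\sum_{j\in\N_0}\lambda(j)\,\sigma_V^{-1}V_j,\qquad
a(\lambda):=(1-\|\lambda\|_2^2)^{1/2},
\]
where the $V_j$ are independent copies of $V$, independent of $\Phi$.

The symbol $\todp$ stands for convergence in law together with convergence of the $p$-th
absolute moments. This is the sense in which $L^p$-convergence is proved in~\cite{ACCH}.
By Skorokhod's representation theorem, it is the same as $L^p$-convergence of suitably
coupled copies.

\begin{theorem}[{\bf Limit distributions in the Sinai regime}]\label{t:mix}
Let $\alpha$ be recurrent and $\tau$ arbitrary. Then $(\xi_n)$ is tight. If $n_i\to\infty$
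and $\lambda^{0\downarrow}_{\tau,n_i}\to\lambda_*$ coordinatewise, then
\[
\xi_{n_i}\todp V^{\otimes\lambda_*}+a(\lambda_*)\,\Phi\qquad\forall\,p>0.
\]
Every limit point in law of $(\xi_n)$ arises in this way.
\end{theorem}

\subsubsection{Fluctuations in the Gaussian regime}

\begin{theorem}[{\bf Scaling limit in the Gaussian regime}]\label{t:gauss}
Let $\alpha$ be $s$-transient with $s\in(2,\infty)$ and let $\tau$ be arbitrary. Then
$\xi_n\todp\Phi$ for all $p\in(0,s)$.
\end{theorem}

\noindent
In~\cite{ACCH} this is stated for $p=2$.

\subsection{Auxiliary properties of RWRE}\label{ss:aux}

\begin{theorem}[{\bf Moment bounds}]\label{t:mom}
For all $n\ge1$:
\begin{itemize}
\item[\rm(I)] if $\alpha$ is recurrent and $p\ge1$, then $\|Z_n\|_p\le C\log^2(n+1)$;
\item[\rm(II)] if $\alpha$ is $s$-transient and $2\le p<s$, then
$\|Z_n-v_\mu n\|_p\le C\sqrt n$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\bf Mean of Sinai's walk}]\label{t:mean}
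If $\alpha$ is recurrent and $\gep>0$, then $|\EE[Z_n]|\le C\log^{1+\gep}(n+1)$ for all
$n\ge1$.
\end{theorem}

\noindent
Theorem~\ref{t:mean} is needed only to deduce~\eqref{e:crit} from~\eqref{e:fast}.
Theorem~\ref{t:mom} is used through the standardised displacement
$\eta_n:=(Z_n-\EE[Z_n])/\sqrt{\var(Z_n)}$.

\begin{corollary}[{\bf Standardised displacement}]\label{c:eta}
\leavevmode
\begin{itemize}
\item[\rm(I)] If $\alpha$ is recurrent, then $\var(Z_n)\ge C^{-1}\log^4(n+1)$,
$\eta_n\tod\sigma_V^{-1}V$, and $\sup_n\|\eta_n\|_p<\infty$ for all $p\ge2$.
\item[\rm(II)] If $\alpha$ is $s$-transient with $s>2$, then $\eta_n\tod\Phi$, and
$\sup_n\|\eta_n\|_p<\infty$ for $2\le p<s$.
\end{itemize}
In both cases, $\sup_n\|\xi_n\|_p<\infty$ for the same $p$ and every $\tau$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:mom}, the mean and the variance converge in
Proposition~\ref{p:classical}(b),(c). This gives (I) and (II), with~\eqref{e:varlow}
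covering small $n$. By~\eqref{e:dec}, $\xi_n$ is a sum of independent terms distributed as
$\lambda_{\tau,n}(k)\eta_{T_k}$. Hence $\|\xi_n\|_p\le C\sup_T\|\eta_T\|_p$
by~\eqref{e:BD}.
\end{proof}

\subsection{Discussion and open problems}\label{ss:disc}

Section numbers of~\cite{ACCH} refer to the arXiv version.

\medskip\noindent
{\bf Recurrence and transience.}
In~\cite{ACCH}, recurrence is deduced from the classification of the limit laws. We only
need that a limit law has mean zero and variance one. For transience we keep their idea of
controlling each piece by its leftmost position.

\medskip\noindent
{\bf The mean of Sinai's walk.}
The bound $\log^{4/3+\gep}n$ in \cite[Appendix C]{ACCH}, obtained along lines suggested by
Zhan Shi, is the only earlier bound of this kind known to us. (Work on rates in Sinai's
localisation theorem is announced in~\cite{Dev}.) That proof compares the walk with the
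bottom of the discrete valley, this with the bottom of an embedded valley, and this in turn
with the bottom of a Brownian valley. It uses refinements of valleys and Bessel bridges.

We borrow from it the Skorokhod embedding of the potential. We also use Kesten's
description of the Brownian bottom~\cite{Kes}, and the classical trapping argument of Sinai
and Golosov (\cite{Sin,Gol}, \cite[Section 2.5]{Zei}). The difference is that we make a
single comparison. The embedded position of the walk falls in the set of near-minima of the
Brownian motion, and gambler's ruin bounds the expected diameter of that set
(Lemma~\ref{l:BM}(c)). No conditioned process is needed.

\medskip\noindent
{\bf Mixed fluctuations.}
The proof in \cite[Section 3.1]{ACCH} couples each piece with its limit, treats short and
long pieces separately, and ends with a Lindeberg interpolation. This \emph{replacement
method} is also the one used in~\cite{CPX} and in the survey~\cite{AC}. Here these steps
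are replaced by Lemma~\ref{l:prod}. Its mechanism is familiar for weighted sums of i.i.d.\
variables; see Johnston, Kabluchko and Prochno~\cite{JKP} for uniform summands.

\medskip\noindent
{\bf Moment bounds.}
Part (I) of Theorem~\ref{t:mom} is due to~\cite{AdH}, and part (II) to~\cite{ACCH}. For
(II) we start, as they do, from the harmonic coordinate in \cite[Section 2.2]{Zei}. A linear
recursion and~\eqref{e:BD} then take the place of their two non-uniform Berry-Esseen
theorems and their maximal inequality for stationary sequences.

\medskip\noindent
{\bf Scope and open problem.}
We do not revisit the corollaries and examples of~\cite{ACCH}. We do not know whether
$\frac12$ is the best exponent in~\eqref{e:fast}. It is natural to ask first whether
$\EE[Z_n]/\log n$ has a non-zero limit for some recurrent $\alpha$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs: Recurrence versus transience}\label{s:rec}

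\subsection{Transience under diverging increments}

\begin{proof}[Proof of Theorem~\ref{t:rec}(a)]
Let $W_m:=\inf_{t\ge m}Z_t$, and let $W^{(k)}_m$ be the same quantity for $Z^{(k)}$. Since
$\langle\log\rho\rangle<0$, there is a $q\in(0,1)$ with $\langle\rho^q\rangle<1$. Letting
$y\to\infty$ in~\eqref{e:ruin}, we get for $j\ge1$
\[
P^\omega_0(W_0\le-j)\le1\wedge\sum_{i\ge0}e^{U(i)-U(-j)}\le\sum_{i\ge0}e^{q(U(i)-U(-j))}.
\]
The right-hand side has mean $\langle\rho^q\rangle^j/(1-\langle\rho^q\rangle)$, so $W_0$ is
integrable. We have $W_0\le W_m\le m$, and $W_m\uparrow\infty$ by
Proposition~\ref{p:classical}(a). By monotone convergence, we can fix $m$ with
$\EE[W_m]>0$.

Choose $k_0$ such that $T_k\ge m$ for $k>k_0$. When $\ell(n)=\ell>k_0$,
\[
X_n\ge-\tau(k_0)+\sum_{k_0<k<\ell}W_m^{(k)}+W_0^{(\ell)}.
\]
By the strong law of large numbers, the right-hand side is $(\EE[W_m]+o(1))\ell$ a.s.
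\end{proof}

\subsection{Recurrence under negligible drift}\label{ss:fast}

\begin{proof}[Proof of Theorem~\ref{t:rec}(b)]
Take $n_i\to\infty$ with $\EE[\fX_{n_i}]\to0$. By Corollary~\ref{c:eta}, $(\fX_{n_i})$ is
bounded in $L^4$. Along a further subsequence it therefore converges in law to a variable
with mean $0$ and variance $1$. This variable charges both $(r,\infty)$ and $(-\infty,-r)$
for some $r>0$. Since $\var(X_n)\to\infty$, it follows that
\[
\PP\Big(\limsup_{n\to\infty}X_n=\infty\Big)\ge\PP(\fX_{n_i}>r\text{ i.o.})
\ge\limsup_{i\to\infty}\PP(\fX_{n_i}>r)>0.
\]
The event on the left is a tail event of the i.i.d.\ sequence $(Z^{(k)})_{k\in\N}$, so it
has probability $1$. Likewise $\liminf_nX_n=-\infty$ a.s. As $X$ moves by unit steps, it
visits $0$ infinitely often.

If $\alpha$ is symmetric, then $\EE[X_n]=0$ and~\eqref{e:crit} is clear. Now
assume~\eqref{e:fast}, and choose $q\in(1,2)$ with $\gamma(2-q)>\frac12$. Put
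$u_k:=\log(T_k+1)$ and $A_\ell:=\sum_{k=1}^\ell u_k^4$, so that
$A_\ell\ge C^{-1}\ell^{4\gamma+1}$. Theorem~\ref{t:mean}, Corollary~\ref{c:eta}(I) and
H\"older's inequality give
\[
|\EE[\fX_{\tau(\ell)}]|\le CA_\ell^{-1/2}\sum_{k=1}^\ell u_k^q
\le C\ell^{1-q/4}A_\ell^{q/4-1/2}\le C\ell^{1/2-\gamma(2-q)}\to0.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs: Mixed fluctuations}\label{s:mix}

The next lemma covers both regimes.

\begin{lemma}[{\bf Product formula}]\label{l:prod}
Suppose that $\eta_T\tod\eta$ as $T\to\infty$, and that $\sup_T\|\eta_T\|_p<\infty$ for some
$p\in(2,3]$. Let $\varphi$ be the characteristic function of $\eta$. If $n_i\to\infty$ and
$\lambda^{0\downarrow}_{\tau,n_i}\to\lambda_*$ coordinatewise, then $\|\lambda_*\|_2\le1$
and
\begin{equation}\label{e:prod}
\lim_{i\to\infty}\EE\big[e^{\mathrm{i}t\xi_{n_i}}\big]
=e^{-a(\lambda_*)^2t^2/2}\prod_{j\in\N_0}\varphi(\lambda_*(j)t),\qquad t\in\R.
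\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda_i:=\lambda^{0\downarrow}_{\tau,n_i}$. Fatou's lemma gives
$\|\lambda_*\|_2\le1$. Let $T_{ij}$ be the length of the piece that carries the weight
$\lambda_i(j)$, and let $\varphi_T$ be the characteristic function of $\eta_T$. By
independence and $\|\lambda_i\|_2=1$,
\[
e^{t^2/2}\,\EE\big[e^{\mathrm{i}t\xi_{n_i}}\big]=\prod_{j\in\N_0}g_{ij},\qquad
g_{ij}:=e^{\lambda_i(j)^2t^2/2}\,\varphi_{T_{ij}}(\lambda_i(j)t),
\]
where $g_{ij}:=1$ if $\lambda_i(j)=0$.

Taylor's formula gives $|\varphi_T(z)-1+z^2/2|\le\EE[|z\eta_T|^p]\le C|z|^p$. Hence
$|g_{ij}-1|\le C_t\lambda_i(j)^p$, with $C_t$ independent of $i$ and $j$. Because the
weights are sorted, $\lambda_i(j)\le j^{-1/2}$ for $j\ge1$. Thus
$|g_{ij}-1|\le C_tj^{-p/2}$. This bound is summable in $j$, so we may pass to the limit in
the product factor by factor.

If $\lambda_*(j)=0$, then $g_{ij}\to1$. If $\lambda_*(j)>0$, then
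$T_{ij}^2\ge\var(Z_{T_{ij}})=\lambda_i(j)^2\var(X_{n_i})\to\infty$, so
$\varphi_{T_{ij}}\to\varphi$ locally uniformly. In both cases
$g_{ij}\to e^{\lambda_*(j)^2t^2/2}\varphi(\lambda_*(j)t)$, which proves~\eqref{e:prod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
By Corollary~\ref{c:eta}, $(\xi_n)$ is bounded in every $L^p$, hence tight, and
Lemma~\ref{l:prod} applies with $\eta=\sigma_V^{-1}V$. The right-hand side
of~\eqref{e:prod} is the characteristic function of
$V^{\otimes\lambda_*}+a(\lambda_*)\Phi$. This gives convergence in law, and the
$L^p$-bounds give convergence of all moments. The last claim holds because, by
diagonalisation, every subsequence has a further subsequence along which
$\lambda^{0\downarrow}_{\tau,n}$ converges coordinatewise.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs: Gaussian fluctuations}\label{s:gauss}

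\begin{proof}[Proof of Theorem~\ref{t:gauss}]
By Corollary~\ref{c:eta}, Lemma~\ref{l:prod} applies with $\eta=\Phi$. The right-hand side
of~\eqref{e:prod} is then $e^{-t^2/2}$, whatever $\lambda_*$ is. So every subsequence of
$(\xi_n)$ has a further subsequence converging in law to $\Phi$, and therefore
$\xi_n\tod\Phi$. Since $(\xi_n)$ is bounded in $L^p$ for all $p<s$, the moments of order
less than $s$ converge too.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Moment bounds}\label{a:mom}

\subsection{Sinai regime}

\begin{proof}[Proof of Theorem~\ref{t:mom}(I)]
By reflection it is enough to bound $Z_n\vee0$, and we may take $n$ large. Let
$r:=\lceil\log^2n\rceil$, and let $J$ be the first $j\ge1$ with
\[
U(jr)-U((j-1)r)\ge(p+1)\log n.
\]
Then $J$ is geometric. By the central limit theorem, its success probability has a positive
limit as $n\to\infty$. Hence $\EE[J^p]\le C$.

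To have $Z_n>Jr$, the walk must hit $Jr$ within $n$ steps of its first visit to $(J-1)r$.
By~\eqref{e:rev} and a union bound over times, this has quenched probability at most
$n\,\fc^{-1}n^{-(p+1)}$. Since $Z_n\le n$, we obtain
$\EE[(Z_n\vee0)^p]\le r^p\,\EE[J^p]+\fc^{-1}$.
\end{proof}

\subsection{Gaussian regime}

\begin{proof}[Proof of Theorem~\ref{t:mom}(II)]
Since $\rho$ is not constant, $r:=\langle\rho\rangle\le\|\rho\|_p<\|\rho\|_s=1$. Hence the
stationary sequence
\[
\Sigma_x:=\sum_{i\le x}\frac{\rho_{i+1}\cdots\rho_x}{\omega(i)}
\]
lies in $L^p$. It satisfies $\Sigma_x=1+\rho_x(1+\Sigma_{x-1})$, so
$\EE[\Sigma_x]=1/v_\mu$. Define $f(0):=0$ and $f(x+1)-f(x):=\Sigma_x$. The recursion is
equivalent to $\omega(x)\Sigma_x-(1-\omega(x))\Sigma_{x-1}=1$, which says that $f(Z_n)-n$ is
a martingale given $\omega$. We bound the two terms on the right of
\begin{equation}\label{e:split}
\Big|\frac{Z_n}{v_\mu}-n\Big|\le|f(Z_n)-n|+\max_{|x|\le n}\Big|f(x)-\frac{x}{v_\mu}\Big|.
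\end{equation}

\medskip\noindent{\bf Martingale term.}
A step from $x$ changes the martingale by at most $C\Sigma_x$ in absolute value.
By~\eqref{e:green}, the quenched expected number of visits to $x$ is at most
$\fc^{-1}\sum_{j\ge x}\rho_{x+1}\cdots\rho_j$. This variable has finite mean and is
independent of $\Sigma_x$. Summing over $|x|\le n$, we find that the first $n$ increments
$D_k$ of the martingale satisfy $\sum_k\|D_k\|_p^p\le Cn$. H\"older's inequality gives
$\sum_k\|D_k\|_p^2\le Cn$, and so $\|f(Z_n)-n\|_p\le C\sqrt n$ by~\eqref{e:BD}.

\medskip\noindent{\bf Environment term.}
Put $\Delta_x:=\Sigma_x-1/v_\mu$. The recursion becomes $\Delta_x=r\Delta_{x-1}+D'_x$, where
the $D'_x:=(\rho_x-r)(1+\Sigma_{x-1})$ are stationary martingale differences in $L^p$.
Summation gives
\[
(1-r)\sum_{x=-n}^{j-1}\Delta_x=\sum_{x=-n}^{j-1}D'_x+r(\Delta_{-n-1}-\Delta_{j-1}),
\qquad|j|\le n.
\]
The maximum over $j$ of the absolute value of the right-hand side has $L^p$-norm at most
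$C\sqrt n+Cn^{1/p}$, by~\eqref{e:BD} and $\max_x|\Delta_x|^p\le\sum_x|\Delta_x|^p$. Each
$f(x)-x/v_\mu$ is a difference of two of the sums on the left. So the last term
in~\eqref{e:split} has $L^p$-norm at most $C\sqrt n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bound on the mean in the Sinai regime}\label{a:mean}

We prove Theorem~\ref{t:mean} by coupling $\sigma_0^2Z_n$ with a symmetric random variable.
This takes one lemma about the walk and one about Brownian motion.

\subsection{Trapping}

\begin{lemma}[{\bf The walk stays low in its valley}]\label{l:trap}
Let $n,L\in\N$ and $\kappa>0$. Suppose that the integers $-L\le a\le0\le b\le c\le L$
satisfy
\begin{itemize}
\item[\rm(i)] $U(j)-U(i)\le\log n-\kappa$ for $a\le i\le j\le b$;
\item[\rm(ii)] $U(a)\ge U(i)+\kappa$ for $0\le i\le b$;
\item[\rm(iii)] $U(a)\wedge U(c)\ge U(b)+\log n+\kappa$.
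\end{itemize}
Then
\[
P_0^\omega\big(a<Z_n<c,\ U(Z_n)\le U(b)+\kappa\big)\ge1-CL^2e^{-\kappa}.
\]
The same is true with $U(-\,\cdot)$ and $-Z_n$ in place of $U$ and $Z_n$.
\end{lemma}

\begin{proof}
By~\eqref{e:ruin} and (ii), $P^\omega_0(H_a<H_b)\le Le^{-\kappa}$. By~\eqref{e:green} and
(i), $E^\omega_0[H_a\wedge H_b]\le CL^2ne^{-\kappa}$. Hence
$P^\omega_0(H_b>n)\le CL^2e^{-\kappa}$.

Now restart the walk at $b$ and use~\eqref{e:rev} twice. By (iii), it hits $a$ or $c$ within
$n$ steps with probability at most $2\fc^{-1}e^{-\kappa}$. At any given time, it is at a site
$z\in(a,c)$ with $U(z)>U(b)+\kappa$ with probability at most $2L\fc^{-1}e^{-\kappa}$. The
strong Markov property at $H_b$ gives the first claim.

The potential of $\widetilde\omega$ is $x\mapsto U(-x-1)-U(-1)$. Its differences are within
$2K$ of those of $U(-\,\cdot)$. So the second claim follows from the first, applied to
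$\widetilde\omega$ and $\kappa-2K$. (For $\kappa\le2K$ it is trivial if $C$ is large.)
\end{proof}

\subsection{Three ruin probabilities}

For a standard Brownian motion $(B_t)_{t\ge0}$ and $h>0$, define
\[
I_t:=\min_{[0,t]}B,\qquad\theta_h:=\inf\{t\colon B_t-I_t=h\},\qquad
M_h:=\max_{[0,\theta_h]}B,
\]
and let $m_h$ be the a.s.\ unique time at which $B$ is minimal on $[0,\theta_h]$. By L\'evy's
theorem, $B-I$ has the law of $|B|$. Hence $\EE[\theta_h]=h^2$ and
$\|\theta_h\|_p\le Ch^2$ for every $p\ge1$.

\begin{lemma}[{\bf The Brownian valley}]\label{l:BM}
Let $0<h<h'$ and $\delta>0$.
\begin{itemize}
\item[\rm(a)] $M_h$ is uniformly distributed on $[0,h]$.
\item[\rm(b)] $\PP(m_h\ne m_{h'})=(h'-h)/h'$.
\item[\rm(c)] The set of near-minima
$N:=\{t\in[0,\theta_{h'}]\colon B_t\le I_{\theta_{h'}}+\delta\}$ satisfies
$\EE[\diam N]\le2\delta h'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x\in(0,h)$, up to a null set, $M_h\ge x$ if and only if $B$ hits $x$ before $x-h$.
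This has probability $(h-x)/h$.

(b) At time $\theta_h$, the path is at height $h$ above its minimum. Up to a null set,
$m_h\ne m_{h'}$ if and only if this height returns to $0$ before it reaches $h'$.

(c) Fix $t\ge0$ and let $\zeta:=\inf\{t'\ge t\colon B_{t'}\le I_t+\delta\}$. Suppose that
$\min N\le t\le\max N$. The first inequality gives $I_{\theta_{h'}}\ge I_t-\delta$. The
second gives $t\le\zeta\le\theta_{h'}$. So after time $\zeta$ the path reaches the level
$I_t-\delta+h'$ without going below $I_t-\delta$. At time $\zeta$ it is at most $2\delta$
above the latter level. By the strong Markov property and gambler's ruin,
\[
\PP(\min N\le t\le\max N)\le\frac{2\delta}{h'}\,\PP(\theta_{h'}\ge t).
\]
Integrate over $t$ and use $\EE[\theta_{h'}]=h'^2$.
\end{proof}

\subsection{Coupling with the Brownian bottom}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
Fix $\gep\in(0,\frac12)$, take $n$ large, and put
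\[
u:=\log n,\quad\delta:=u^\gep,\quad h:=u-\delta,\quad h':=u+\delta,\quad
L:=\lceil u^2\delta^2\rceil,\quad\kappa:=\delta-2K.
\]

\medskip\noindent{\bf Embedding.}
Skorokhod's embedding~\cite[Section 8.1]{Dur} realises a centred law on $[-K,K]$ as the
value of Brownian motion when it leaves an independent random subinterval of $[-K,K]$. The
exit time has mean equal to the variance of the law, and has all moments. We iterate this on
each side of the origin. The result is a two-sided Brownian motion $(B_t)_{t\in\R}$ and
non-decreasing times $(S_x)_{x\in\Z}$, with $S_0=0$, such that:
\begin{itemize}
\item $U(x)=B_{S_x}$ for all $x\in\Z$;
\item $|B_t-U(x)|\le K$ for $t\in[S_x,S_{x+1}]$ if $x\ge0$, and for $t\in[S_{x-1},S_x]$ if
$x\le0$;
\item on each side, the increments of $S$ are i.i.d.\ with mean $\sigma_0^2$ and finite
variance.
\end{itemize}
Given $B$ and $S$, let $Z$ be the walk in the environment with potential $U$.

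Superscripts $\pm$ refer to the independent Brownian motions $(B_{\pm t})_{t\ge0}$. Define
\[
\beta:=\begin{cases}\ \ m_h^+,&M_h^+<M_h^-,\\-m_h^-,&\text{otherwise.}\end{cases}
\]
Then $\beta$ is symmetric and $\|\beta\|_p\le Cu^2$ for every $p\ge1$. As $\gep$ is
arbitrary, it suffices to prove that
\begin{equation}\label{e:goal}
\EE\big[|\sigma_0^2Z_n-\beta|\big]\le Cu^{1+2\gep}.
\end{equation}

\medskip\noindent{\bf Good environments.}
Let $G$ be the event that, for both signs,
\[
|M_h^+-M_h^-|>2\delta,\qquad m_h^\pm=m_{h'}^\pm,\qquad\theta_{h'}^\pm<|S_{\pm L}|.
\]
The first two conditions fail with probability at most $C\delta/u$, by
Lemma~\ref{l:BM}(a),(b). By the inequalities of Chebyshev and Markov, the third fails for a
given sign with probability at most
\[
\PP\big(|S_{\pm L}|\le\tfrac12\sigma_0^2L\big)+\PP\big(\theta_{h'}\ge\tfrac12\sigma_0^2L\big)
\le\frac CL+C\Big(\frac{u^2}{L}\Big)^{1/\gep}\le\frac C{u^2}.
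\]
Hence $\PP(G^c)\le C\delta/u$.

\medskip\noindent{\bf The valley.}
Work on $G$ and suppose that $M_h^+<M_h^-$. The opposite case is the mirror image, and uses
the last claim of Lemma~\ref{l:trap}. Set
\[
\hat a:=\max\{t\le0\colon B_t=M_h^++2\delta\},\qquad\hat b:=m_h^+=\beta,\qquad
\hat c:=\theta^+_{h'}.
\]
Since $M_h^->M_h^++2\delta$, we have $|\hat a|\le\theta_h^-$. Therefore
\begin{equation}\label{e:v1}
B_{\hat a}-h\le B\le B_{\hat a}\ \text{ on }[\hat a,0],\qquad
B\le B_{\hat a}-2\delta\ \text{ on }[0,\hat b].
\end{equation}
It follows that
\begin{equation}\label{e:v2}
B_{t'}-B_t\le h\qquad\text{for }\hat a\le t\le t'\le\hat b.
\end{equation}
Indeed, for $t\le0$ this is a consequence of~\eqref{e:v1}, and for $t\ge0$ it holds because
$\hat b\le\theta^+_h$. Finally, $M_h^+\ge B_{\hat b}+h$ and $m^+_h=m^+_{h'}$ give
\begin{equation}\label{e:v3}
B_{\hat a}\ge B_{\hat b}+h',\qquad B_{\hat c}=B_{\hat b}+h'.
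\end{equation}
By~\eqref{e:v1} and~\eqref{e:v3}, $B\ge B_{\hat b}+2\delta$ on $[\hat a,0]$. Consequently
\begin{equation}\label{e:v4}
\{t\in[\hat a,\hat c]\colon B_t\le B_{\hat b}+\delta\}=N^+,\qquad\text{and }\beta\in N^+.
\end{equation}

\medskip\noindent{\bf Location of the walk.}
Round the three times towards the origin:
\[
a:=\min\{x\colon S_x\ge\hat a\},\qquad b:=\max\{x\colon S_x\le\hat b\},\qquad
c:=\max\{x\colon S_x\le\hat c\}.
\]
Then $-L\le a\le0\le b\le c\le L$, and $U(a),U(b),U(c)$ are within $K$ of
$B_{\hat a},B_{\hat b},B_{\hat c}$, respectively. So~\eqref{e:v2}, \eqref{e:v1}
and~\eqref{e:v3} yield conditions (i), (ii) and (iii) of Lemma~\ref{l:trap}, in this order.
Outside an event of quenched probability $CL^2e^{-\kappa}\le C/u$, we thus have $a<Z_n<c$
and
\[
B_{S_{Z_n}}=U(Z_n)\le U(b)+\kappa\le B_{\hat b}+\delta.
\]
By~\eqref{e:v4}, both $S_{Z_n}$ and $\beta$ then lie in $N^+$.

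\medskip\noindent{\bf Conclusion.}
Taking the two cases together, we have found an event $F$ with
$\PP(F^c)\le C\delta/u=Cu^{\gep-1}$ on which
\[
|\sigma_0^2Z_n-\beta|\le\max_{|x|\le L}|\sigma_0^2x-S_x|+\diam N^++\diam N^-.
\]
By~\eqref{e:BD} with $p=2$ and Lemma~\ref{l:BM}(c), the right-hand side has mean at most
$C\sqrt L+4\delta h'\le Cu^{1+\gep}$. On $F^c$, H\"older's inequality and
Theorem~\ref{t:mom}(I) give
\[
\EE\big[|\sigma_0^2Z_n-\beta|\,\mathbf 1_{F^c}\big]
\le\|\sigma_0^2Z_n-\beta\|_{1/\gep}\;\PP(F^c)^{1-\gep}
\le Cu^{2-(1-\gep)^2}\le Cu^{1+2\gep}.
\]
This proves~\eqref{e:goal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
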